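\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Bbar}{\overline{\mathcal{B}}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Thbar}{\overline{\Theta}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\R}{\mathbf{R}}

\title{Compactified Bruhat-Tits buildings as maximal sections\\ over the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'emy, Thuillier and Werner embedded the maximal Satake-Berkovich compactification of the building of a split adjoint semisimple group into the Berkovich space of the wonderful compactification of the group. We give a short proof of their theorem, over any complete non-archimedean field. The wonderful compactification projects rationally onto the flag variety. We show that, above each point of the compactified building, the closure of the image of the building has a greatest element. This defines the embedding without any gluing, and the projection is a left inverse.
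\end{abstract}

\section*{Introduction}

Let $G$ be a split adjoint semisimple group over a complete non-archimedean field $k$. This note compares two compactifications attached to $G$. The first is the wonderful compactification $\Gb$ of De Concini and Procesi, a projective $G\times G$-variety whose boundary divisors $D_\alpha$ are indexed by the simple roots. The second is the maximal Satake-Berkovich compactification $\Bbar(G,k)$ of the Bruhat-Tits building $\Bb(G,k)$, constructed in \cite[Chapter 5]{Ber} and \cite{RTW1} inside the Berkovich space of the flag variety $\Fl$ of $G$. Its strata are the buildings of the semisimple quotients $P_{ss}$ of the parabolic subgroups $P$.

The two are linked by the map $\Theta:\Bb(G,k)\times\Bb(G,k)\to G^\an$ of \cite{RTW1}. Our purpose is to give a simpler proof of the following result of R\'emy, Thuillier and Werner \cite{RTW}.

\begin{MainThm}
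Let $G$ be a split adjoint semisimple group over a complete non-archimedean field $k$.
\begin{itemize}
\item[{\rm (i)}] The map $\Theta$ extends to a continuous $G(k)\times G(k)$-equivariant map
\[\Thbar:\Bb(G,k)\times\Bbar(G,k)\to\Gb^\an,\]
which is injective. In particular $\Thbar(x,\cdot)$ is a $G(k)$-equivariant embedding for each $x\in\Bb(G,k)$.
\item[{\rm (ii)}] If $k$ is locally compact, then $\Thbar(x,\cdot)$ is a homeomorphism from $\Bbar(G,k)$ onto the closure of $\Theta(x,\Bb(G,k))$ in $\Gb^\an$.
\item[{\rm (iii)}] If $P$ is a proper parabolic $k$-subgroup of type $\tau$, then $\Thbar(x,\cdot)$ maps the stratum $\Bb(P_{ss},k)$ into $\bigl(\bigcap_{\alpha\notin\tau}D_\alpha\bigr)^\an$.
\end{itemize}
\end{MainThm}

In (i), an embedding is a continuous injection, which is what is proved in \cite{RTW}. Remark \ref{rem:tree} shows that for general $k$ it need not be a homeomorphism onto its image. Parts (i) and (ii) are Proposition \ref{prop:max} and Theorem \ref{thm:comp}. Part (iii) is contained in Proposition \ref{prop:strata}, which also gives the finer description of the image of a stratum found in \cite{RTW}.

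\medskip

In \cite{RTW}, the map $\Theta$ is extended on each partially compactified apartment and the extensions are glued. The gluing and the equivariance rest on the structure of the stabilizers of boundary points and on the mixed Bruhat decomposition \cite[Th.~4.14, Prop.~4.20]{RTW1}. Injectivity is then checked stratum by stratum, using the fibrations of the $G\times G$-orbits. Chanfi's extension to non-split groups \cite{Cha} builds on that proof and follows the same plan.

We use none of these tools to prove the theorem. The projection $G\to\Fl$ extends to a morphism $p$ on an open subset of $\Gb$, and the fibres of $p^\an$ are partially ordered by comparison of seminorms. We define
\[\Thbar(x,y)=\text{the greatest point above $y$ in the closure of }\Theta(x,\Bb(G,k)).\]
This involves no choice of apartment, so there is nothing to glue, and $p$ recovers $y$ from $\Thbar(x,y)$. What must be proved is that the greatest point exists. This follows from the Iwasawa decomposition and one elementary inequality (Lemma \ref{lem:ineq}). For $\mathrm{PGL}_2$, the inequality says that the radius of a disc is at most the maximum of the absolute value of the coordinate on that disc.

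Several ingredients come from earlier work. The formula for $\Theta$ on an apartment and its extension to zero radii are those of \cite[Lemma 2.2, Prop.~2.3]{RTW}; we repeat the short computation. The morphism $p$ appears in the classical study of the big cell of $\Gb$, see \cite[\S 6.1]{BK}. Singling out a point as the greatest seminorm of a set is how the building is mapped to $G^\an$ in \cite{RTW1}, and the order on $G^\an$ is used in \cite{RTW3} to characterize the image of that map. Our contribution is to apply this principle in the fibres of $p$.

\medskip

Section 1 introduces $p$ and the order on its fibres. Section 2 constructs $\Thbar$. Section 3 locates the boundary strata, and Section 4 completes the comparison.

\medskip

\noindent{\bf Conventions.} The absolute value of $k$ is non-trivial, as in \cite{RTW}. We write $\Bb=\Bb(G,k)$ and $\Bbar=\Bbar(G,k)$, and we use the same letter for a morphism and its analytification. For a $k$-variety $X$ the space $X^\an$ is Hausdorff, and an action of $G$ on $X$ induces a continuous action of $G(k)$ on $X^\an$. If $X$ is affine, $X^\an$ is the set of multiplicative seminorms on $k[X]$ extending the absolute value of $k$, with the topology of pointwise convergence. The \emph{Gauss point} of radii $r\in\R_{\geqslant0}^n$ in an affine space with coordinates $X_1,\dots,X_n$ is the seminorm $\sum a_mX^m\mapsto\max|a_m|r^m$, where $0^0=1$. It depends continuously on $r$.

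\section{Wonderful compactifications and the flag variety}

In this section we recall the big cell of $\Gb$ and order the fibres of the projection to $\Fl$.

Fix a split maximal torus $T$ and opposite Borel subgroups $B=TU_+$ and $B_-=TU_-$, with sets of roots $\Phi^+$ and $\Phi^-$. Let $\Delta$ be the set of simple roots \emph{of $\Phi^-$}. It is a basis of $X^*(T)$ because $G$ is adjoint. A pinning and an ordering of the roots give coordinates $(\xi_\beta)_{\beta\in\Phi^\pm}$ on $U_\pm=\prod U_\beta$. For $\alpha\in\Delta$, the function $\xi_\alpha:U_-\to\mathbb{G}_a$ is a \emph{homomorphism}, since the commutator relations in $U_-$ never produce a simple root.

Let $V$ be an irreducible representation of the simply connected cover of $G$ with regular highest weight; in positive characteristic we take the Steinberg module. Let $e$ be a highest weight vector, and let $e^*$ be the linear form with $e^*(e)=1$ that vanishes on the other weight spaces. Then $G$ embeds in $\mathrm{PGL}(V)$, the flag variety $\Fl=G/B$ is the orbit of $[e]$ in $\mathbb{P}(V)$, and $\Gb$ is the closure of $G$ in $\mathbb{P}(\mathrm{End}\,V)$. We use two standard facts (\cite{DCP}, \cite{Str}; see \cite[\S 6.1]{BK}). All objects in them are defined over $k$, so they follow from the case of an algebraically closed field.

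\begin{itemize}
\item[(W1)] Let $\Gb_0=\{[M]\in\Gb: e^*(Me)\neq0\}$. The closure $Z$ of $T$ in $\Gb_0$ is an affine space, with coordinates $z_\alpha$ extending the characters $\alpha\in\Delta$. The map $(u,z,v)\mapsto uzv^{-1}$ is an isomorphism $U_-\times Z\times U_+\to\Gb_0$.
\item[(W2)] The boundary $\Gb\setminus G$ is the union of $G\times G$-stable prime divisors $D_\alpha$, $\alpha\in\Delta$, with $D_\alpha\cap\Gb_0=\{z_\alpha=0\}$. The $G\times G$-orbits are the sets $X(\tau)=\bigcap_{\alpha\notin\tau}D_\alpha\setminus\bigcup_{\alpha\in\tau}D_\alpha$, for $\tau\subset\Delta$.
\end{itemize}

\noindent Thus $\Gb_0$ is an affine space with coordinates $\xi_\beta$ and $z_\alpha$. On the open set $\Omega=\{[M]\in\Gb:Me\neq0\}$, define
\[p:\Omega\to\Fl,\qquad [M]\mapsto[Me].\]
This morphism extends $g\mapsto gB$, so it takes values in $\Fl$ by density of $G$. It satisfies $p(gwb)=g\,p(w)$ for $g\in G$ and $b\in B$. We identify $U_-$ with the open cell $U_-\cdot[e]$ of $\Fl$. On $\Gb_0$ the map $p$ is the projection to $U_-$, because it is so on the dense subset $U_-TU_+$. Since $e^*(ue)=1$ for $u\in U_-$, we get
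\begin{equation}\label{eq:cell}
p^{-1}(U_-)=\Gb_0.
\end{equation}

Let $y\in\Fl^\an$. Choose $\varphi\in V^*$ not vanishing at $y$ and put $\ell_\varphi(M)=\varphi(Me)$. The fibre $p^{-1}(y)$ lies in the analytification of the affine open subset $\{\ell_\varphi\neq0\}$ of $\Gb$. For $w,w'\in p^{-1}(y)$, we write
\[w\preccurlyeq w'\quad\text{if}\quad |f|(w)\leqslant|f|(w')\ \text{ for every regular function $f$ on }\{\ell_\varphi\neq0\}.\]
Points are determined by their seminorms, so this is a partial order.

\begin{Lemma}\label{lem:order}
This order does not depend on $\varphi$. For $g\in G(k)$ and $b\in B(k)$, the map $w\mapsto gwb$ is an isomorphism of ordered sets $p^{-1}(y)\to p^{-1}(gy)$.
\end{Lemma}

\begin{proof}
The regular functions on $\{\ell_\varphi\neq0\}$ are the quotients $F/\ell_\varphi^n$, where $F$ is a homogeneous polynomial of degree $n$ on $\mathrm{End}\,V$. Replacing $\varphi$ by $\psi$ multiplies $|F/\ell_\varphi^n|$, on the whole fibre, by the positive constant $|\varphi/\psi|(y)^n$. This proves the first claim. The second follows: after lifting $g$ and $b$ to $\mathrm{GL}(V)$, the linear automorphism $M\mapsto gMb$ pulls $\ell_\varphi$ back to a non-zero multiple of $\ell_{\varphi\circ g}$.
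\end{proof}

\section{Construction of the maximal section}

In this section we construct $\Thbar$. We begin with the facts on buildings that we need.

Let $A$ be the apartment of $T$, and let $o\in A$ be the special point given by the pinning. Every $y\in A$ can be written $y=t\cdot o$ with $t\in T(K)$, for some non-archimedean extension $K/k$. We put $\chi(y)=|\chi(t)|$ for $\chi\in X^*(T)$. The functions $\log\chi$ are affine, and $y\mapsto(\alpha(y))_{\alpha\in\Delta}$ identifies $A$ with $\R_{>0}^\Delta$.

\begin{itemize}
\item[(B1)] We have $\Bb=U_-(k)\cdot A=U_+(k)\cdot A$ (Iwasawa decomposition). Any two points of $\Bb$ lie in a common $G(k)$-translate of $A$. There is a $G(k)$-invariant metric $d$ on $\Bb$ which is Euclidean on $A$ \cite[7.3.1, 7.4.18, 7.4.20]{BT}.
\item[(B2)] The map $\Theta$ is compatible with non-archimedean extensions of $k$, and it satisfies $\Theta(gx,hy)=h\Theta(x,y)g^{-1}$ for $g,h\in G(k)$. The point $\vartheta(x)=\Theta(x,x)$ is the canonical image of $x$ in $G^\an$, and $\vartheta(o)$ is the Gauss point of $\Gb_0$ with all radii equal to $1$ \cite[Prop.~2.6, 2.11]{RTW1}.
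\item[(B3)] The map $p\circ\vartheta:\Bb\to\Fl^\an$ is a $G(k)$-equivariant injection, by which we regard $\Bb$ as a subset of $\Fl^\an$. Let $\overline A$ be the closure of $A$ in $\Fl^\an$. By definition, $\Bbar$ is the set $G(k)\cdot\overline A$, with the quotient topology from $G(k)\times\overline A$. It is compact if $k$ is locally compact \cite[Prop.~3.29, 3.34]{RTW1}.
\end{itemize}

\noindent By this definition, $\Bb$ is dense in $\Bbar$ and the inclusion $\Bbar\to\Fl^\an$ is continuous. On the first factor of $\Bb\times\Bbar$ we use the metric topology. The quotient topology from $G(k)\times A$ is finer, since $G(k)$ acts isometrically with open stabilizers, so our continuity statement holds for that topology too.

For $x\in\Bb$, let $C_x$ denote the closure of $\Theta(x,\Bb)$ in $\Gb^\an$.

\begin{Prop}\label{prop:max}
For every $(x,y)\in\Bb\times\Bbar$, the set $C_x\cap p^{-1}(y)$ has a greatest element $\Thbar(x,y)$. The map $\Thbar:\Bb\times\Bbar\to\Gb^\an$ extends $\Theta$, is continuous, and satisfies
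\[\Thbar(gx,hy)=h\,\Thbar(x,y)\,g^{-1}\qquad\text{for all } g,h\in G(k).\]
\end{Prop}

The proof uses three lemmas. Put $\widehat A=\R_{\geqslant0}^\Delta\supset A$. Each $\beta\in\Phi^-$ is a monomial in the elements of $\Delta$, so $\beta(y)$ is defined and continuous for $y\in\widehat A$. For $(x,y)\in A\times\widehat A$, let $\gamma(x,y)$ be the Gauss point of $\Gb_0$ with radii
\begin{equation}\label{eq:radii}
|\xi_\beta|=\beta(y)\quad(\beta\in\Phi^-),\qquad
|z_\alpha|=\frac{\alpha(y)}{\alpha(x)}\quad(\alpha\in\Delta),\qquad
|\xi_\beta|=\beta(x)\quad(\beta\in\Phi^+).
\end{equation}

\begin{Lemma}\label{lem:gauss}
For $x,y\in A$, we have $\Theta(x,y)=\gamma(x,y)$.
\end{Lemma}

\begin{proof}
By (B2) we may extend $k$ and assume that $x=t\cdot o$ and $y=s\cdot o$ with $s,t\in T(k)$. Then $\Theta(x,y)=s\,\vartheta(o)\,t^{-1}$. The identity
\[s\,(uzv^{-1})\,t^{-1}=(sus^{-1})\,(szt^{-1})\,(tvt^{-1})^{-1}\]
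shows that $w\mapsto swt^{-1}$ multiplies the three groups of coordinates in \eqref{eq:radii} by $\beta(s)$, $\alpha(s)/\alpha(t)$ and $\beta(t)$ respectively.
\end{proof}

Taking $x=y$, we see that $y\in A$, as a point of $\Fl^\an$, is the Gauss point of $U_-$ with radii $(\beta(y))_{\beta\in\Phi^-}$. The same recipe defines a continuous injection $\widehat A\to\Fl^\an$, by which we regard $\widehat A$ as a subset of $\overline A$. Then $p(\gamma(x,y))=y$ for all $(x,y)\in A\times\widehat A$.

The compact cube $Q=[0,1]^\Delta\subset\widehat A$ is the closure in $\Fl^\an$ of a Weyl chamber with apex $o$. Let $n_1,\dots,n_m\in G(k)$ be representatives of the Weyl group that fix $o$. The translates of the chamber by the $n_i$ cover $A$, so
\begin{equation}\label{eq:cover}
\overline A=n_1Q\cup\dots\cup n_mQ,\qquad\text{and hence}\qquad \Bbar=G(k)\cdot\widehat A.
\end{equation}

The next lemma is the key point.

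\begin{Lemma}\label{lem:ineq}
Let $x\in A$. Every $w\in C_x\cap\Gb_0^\an$ satisfies
\[\alpha(x)\,|z_\alpha|(w)\leqslant|\xi_\alpha|(w)\quad(\alpha\in\Delta),\qquad\quad |\xi_\beta|(w)\leqslant\beta(x)\quad(\beta\in\Phi^+).\]
\end{Lemma}

\begin{proof}
These conditions define a closed subset of the open set $\Gb_0^\an$, so it is enough to check them on $\Theta(x,\Bb)$. By (B1), (B2) and Lemma \ref{lem:gauss}, a point of this set has the form $w=u\,\gamma(x,y)$ with $u\in U_-(k)$ and $y\in A$. Left translation by $u$ fixes the coordinates on $Z\times U_+$, and it adds the constant $\xi_\alpha(u)$ to $\xi_\alpha$ for $\alpha\in\Delta$. Therefore $|\xi_\beta|(w)=\beta(x)$ for $\beta\in\Phi^+$, and
\[|\xi_\alpha|(w)=\max\{|\xi_\alpha(u)|,\alpha(y)\}\geqslant\alpha(y)=\alpha(x)\,|z_\alpha|(w).\qedhere\]
\end{proof}

The last lemma serves only for joint continuity. By Lemma \ref{lem:gauss} and equivariance, each $\Theta(x,y)$ is a norm on $k[G]$, so it defines an absolute value on the function field $k(G)$.

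\begin{Lemma}\label{lem:lip}
For each $f\in k(G)^\times$, the functions $x\mapsto\log|f|(\Theta(x,y))$ on $\Bb$, indexed by $y\in\Bb$, are Lipschitz with a common constant.
\end{Lemma}

\begin{proof}
We may assume that $f\in k[G]$. Then $f$ lies in a finite-dimensional $G\times G$-submodule $E$ of $k[G]$, and we look for one constant valid for all non-zero elements of $E$. This requirement is invariant under $G(k)\times G(k)$. By (B1), it is therefore enough to compare two points $x,x'\in A$, for $y\in A$.

On $U_-TU_+$, the elements of $E$ are linear combinations $f=\sum a_\mu\mu$ of a fixed finite set of monomials $\mu$ in the $\xi_\beta$ and $z_\alpha^{\pm1}$. By Lemma \ref{lem:gauss},
\[\log|f|(\Theta(x,y))=\max_{a_\mu\neq0}\bigl(\log|a_\mu|+\log|\mu|(\gamma(x,y))\bigr).\]
By \eqref{eq:radii}, each term is an affine function of $x$ whose linear part depends only on $\mu$. The largest norm of these linear parts is the required constant.
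\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
1) \emph{The greatest element.} Suppose first that $x\in A$ and $y\in\widehat A$. The point $\gamma(x,y)$ lies above $y$, and it belongs to $C_x$ because $\gamma$ is continuous and $A$ is dense in $\widehat A$. Let $w$ be any point of $C_x\cap p^{-1}(y)$. By \eqref{eq:cell} it lies in $\Gb_0^\an$, and $|\xi_\beta|(w)=\beta(y)$ for all $\beta\in\Phi^-$. Lemma \ref{lem:ineq} then gives
\[|z_\alpha|(w)\leqslant\alpha(y)/\alpha(x)\quad(\alpha\in\Delta),\qquad |\xi_\beta|(w)\leqslant\beta(x)\quad(\beta\in\Phi^+).\]
So every coordinate of $w$ is bounded by the corresponding radius in \eqref{eq:radii}. By the ultrametric inequality, $|f|(w)\leqslant|f|(\gamma(x,y))$ for all $f\in k[\Gb_0]$. That is, $w\preccurlyeq\gamma(x,y)$.

By (B1) and \eqref{eq:cover}, a general pair has the form $(vx,gy)$ with $v\in U_+(k)$, $g\in G(k)$, $x\in A$ and $y\in\widehat A$. The homeomorphism $w\mapsto gwv^{-1}$ maps $C_x$ onto $C_{vx}$ by (B2). It maps $p^{-1}(y)$ onto $p^{-1}(gy)$ and preserves the order by Lemma \ref{lem:order}. Hence the greatest element exists, and
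\begin{equation}\label{eq:formula}
\Thbar(vx,gy)=g\,\gamma(x,y)\,v^{-1}.
\end{equation}
For $y\in A$ the right-hand side is $\Theta(vx,gy)$, so $\Thbar$ extends $\Theta$.

\smallskip
2) \emph{Continuity in the second variable.} Fix $x\in A$ and $v\in U_+(k)$. By \eqref{eq:cover}, the space $G(k)\times\overline A$ is the union of the finitely many closed sets $G(k)\times n_iQ$. By \eqref{eq:formula}, the pull-back of $\Thbar(vx,\cdot)$ to such a set is the continuous map $(g,n_iy)\mapsto gn_i\,\gamma(x,y)\,v^{-1}$. So $\Thbar(vx,\cdot)$ is continuous for the quotient topology.

\smallskip
3) \emph{Equivariance.} By step 2, both $\Thbar(gx,hy)$ and $h\Thbar(x,y)g^{-1}$ are continuous in $y$. They agree on the dense subset $\Bb$, and $\Gb^\an$ is Hausdorff, so they agree everywhere.

\smallskip
4) \emph{Joint continuity.} The set $O=\Bbar\cap U_-^\an$ is open in $\Bbar$ and contains $\widehat A$, so its translates cover $\Bbar$. By step 3 it is enough to work on $\Bb\times O$, which $\Thbar$ maps into $\Gb_0^\an$ by \eqref{eq:cell}. Let $f\in k[\Gb_0]$ be non-zero, and put $\phi=|f|\circ\Thbar$. By Lemma \ref{lem:lip} there is $c\geqslant1$ such that
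\[c^{-d(x,x')}\phi(x,y')\leqslant\phi(x',y')\leqslant c^{d(x,x')}\phi(x,y')\]
for all $x,x'\in\Bb$ and $y'\in\Bb\cap O$. By step 2 and density, this holds for all $y'\in O$. As $(x',y')$ tends to $(x,y)$, both bounds tend to $\phi(x,y)$, again by step 2. Hence $\phi$ is continuous for every $f$, as required.
\end{proof}

\section{Boundary strata}

In this section we read off the position of the strata from the radii \eqref{eq:radii}.

Let us recall how the strata are defined \cite[Th.~4.1]{RTW1}. The Borel subgroups contained in a parabolic subgroup $P$ form a closed subvariety of $\Fl$, which is the flag variety of $P_{ss}$. The map (B3) for the group $P_{ss}$ therefore embeds $\Bb(P_{ss},k)$ in $\Fl^\an$, and the image is the stratum of $P$. This construction commutes with conjugation by $G(k)$.

Suppose that $P\supset B$, and let $L$ be its Levi subgroup containing $T$. The type $\tau$ of $P$ is the set of elements of $\Delta$ that are roots of $L$. The group $P_{ss}$ is split adjoint, with simple roots $\tau$. The open cell of its flag variety is $U_-\cap L$, the subspace of $U_-$ on which $\xi_\beta=0$ for all $\beta$ outside the span of $\tau$. Apply the description of $A$ by Gauss points, and then (B1), to $P_{ss}$. We obtain
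\begin{equation}\label{eq:stratum}
\Bb(P_{ss},k)=(U_-\cap L)(k)\cdot A_\tau,\qquad\text{where}\quad A_\tau=\{y\in\widehat A:\ \alpha(y)>0\iff\alpha\in\tau\}.
\end{equation}

The following notation is needed only for the second assertion below, which is not used in the proof of the main theorem. Let $P_-\supset B_-$ be opposite to $P$. There is a $G\times G$-equivariant fibration $\pi_\tau:X(\tau)\to G/P\times G/P_-$, given on $X(\tau)\cap\Gb_0$ by $uzv^{-1}\mapsto(uP,vP_-)$ \cite[Section 3]{Bri}. We view both factors as varieties of parabolic subgroups. The composite $\vartheta_{\tau^{\rm opp}}$ of $\vartheta$ with $G^\an\to(G/P_-)^\an$ is $G(k)$-equivariant and depends only on the type \cite[Lemma 2.13]{RTW1}.

\begin{Prop}\label{prop:strata}
Let $P$ be a parabolic $k$-subgroup of type $\tau$, and let $(x,y)\in\Bb\times\Bb(P_{ss},k)$.
\begin{itemize}
\item[{\rm (i)}] The point $\Thbar(x,y)$ lies in $X(\tau)^\an$, hence in $\bigl(\bigcap_{\alpha\notin\tau}D_\alpha\bigr)^\an$.
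\item[{\rm (ii)}] Its image under $\pi_\tau$ is $(P,\vartheta_{\tau^{\rm opp}}(x))$.
\end{itemize}
\end{Prop}

\begin{proof}
Both assertions are invariant under $G(k)\times G(k)$. By \eqref{eq:stratum} we may thus assume that $P\supset B$, $y\in A_\tau$ and $x\in A$. Then $\Thbar(x,y)=\gamma(x,y)$, and $z_\alpha$ vanishes at this point if and only if $\alpha\notin\tau$. By (W2), this proves (i).

The projection of $\gamma(x,y)$ to $U_-^\an$ is $y$, which lies in $L^\an$ and so maps to the rational point $P$. The projection to $U_+^\an$ is the Gauss point of radii $(\beta(x))_{\beta\in\Phi^+}$. By Lemma \ref{lem:gauss} with $B$ and $B_-$ exchanged, this is the image of $\vartheta(x)$ in $(G/B_-)^\an$. Its image in $(G/P_-)^\an$ is therefore $\vartheta_{\tau^{\rm opp}}(x)$, which proves (ii).
\end{proof}

\section{Comparison of the two compactifications}

It remains to prove injectivity and to treat locally compact fields.

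\begin{Thm}\label{thm:comp}
The map $\Thbar:\Bb\times\Bbar\to\Gb^\an$ is injective. If $k$ is locally compact, then for every $x\in\Bb$ the map $\Thbar(x,\cdot)$ is a homeomorphism from $\Bbar$ onto $C_x$, with inverse $p$.
\end{Thm}

\begin{proof}
By construction $p(\Thbar(x,y))=y$. Hence $\Thbar(x,y)=\Thbar(x',y')$ implies $y=y'$. Acting independently on the two factors, we may then assume that $x,x'\in A$ and $y\in\widehat A$. Now $\gamma(x,y)=\gamma(x',y)$, so \eqref{eq:radii} gives $\beta(x)=\beta(x')$ for all $\beta\in\Phi^+$. Thus $x=x'$.

If $k$ is locally compact, then $\Bbar$ is compact. The continuous injection $\Thbar(x,\cdot)$ is then a homeomorphism onto a closed subset of $\Gb^\an$. This subset contains $\Theta(x,\Bb)$ and is contained in $C_x$, so it equals $C_x$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\begin{Remark}\label{rem:tree}
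Both conclusions about $\Thbar(x,\cdot)$ in the locally compact case can fail for other fields. Let $G=\mathrm{PGL}_2$, and let $k$ be discretely valued with infinite residue field. Here $A=\R_{>0}$, $o=1$, and $\Gb_0$ has coordinates $(\xi,z,\xi')$. Choose $u_n\in U_-(k)$ such that the $\xi(u_n)$ are integral with pairwise distinct residues. Choose $r_n\in(0,1)$ tending to some $r\in(0,1]$, and put $y_n=u_n\cdot r_n\in\Bb$. The point $\Theta(o,y_n)$ is the seminorm
\[\sum f_{ij}(\xi)\,z^i\xi'^j\mapsto\max_{i,j}|f_{ij}|(y_n)\,r_n^i.\]
For each polynomial $f(\xi)$, we have $|f|(y_n)=|f|(o)$ for all but finitely many $n$. So $\Theta(o,y_n)$ tends to the Gauss point of radii $(1,r,1)$.

If $r<1$, this limit lies in $C_o\cap p^{-1}(o)$ and is strictly smaller than $\Theta(o,o)$. So $\Thbar(o,\cdot)$ is not onto $C_o$, and the maximum in Proposition \ref{prop:max} is really needed.

If $r=1$, the limit is $\Theta(o,o)$. However, the set $S=\{y_n\}$ is fixed pointwise by an open subgroup $H$ of $G(k)$. It meets each apartment in at most two points, because the $y_n$ lie in distinct directions from $o$. Over each open coset $Hg$, the preimage of $S$ in $G(k)\times\overline A$ is thus the product of $Hg$ with a finite set. So $S$ is closed in $\Bbar$, and $y_n$ does not tend to $o$. Hence $\Thbar(o,\cdot)$ is not a homeomorphism onto its image.
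\end{Remark}

\noindent{\bf A further question.} We have treated split groups, the setting of \cite{RTW}. If $G$ has no Borel subgroup over $k$, the projection $p$ is not available over $k$. It would be interesting to describe the embedding of \cite{Cha} in that case by a maximum as well.

\end{document}
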